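\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Tzitz\'eica transformation is dressing by a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of E.~Wang's theorem that the simplest rational
elements of a twisted loop group act on proper indefinite affine
spheres by the Tzitz\'eica transformation and its dual. The proof
rests on one identity: up to a triangular polynomial factor, a simple
element of rank $1$ type is a unitary reflection along a unit vector
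that is polynomial in the spectral parameter. Tzitz\'eica's formula is
the last column of such a reflection.
\end{abstract}

\maketitle

\section{Introduction}

The surfaces now called proper indefinite affine spheres go back to
Tzitz\'eica \cite{Tzi10}. He reduced their study to the equation
\begin{equation}\label{eqtz}
(\ln h)_{xy}=h-h^{-2},
\end{equation}
and showed how a scalar solution of an associated linear system turns
one such surface into another.

Much later, Mikhailov \cite{Mik81} found the symmetries of the Lax
pair of \eqref{eqtz}, and the surfaces were described by a twisted
loop group (\cite{BobSch99}, \cite{DorEit01}). Terng \& Uhlenbeck
\cite{TerUhl00} obtained B\"acklund transformations of many soliton
equations by dressing with rational loops built from constant
projections. Wang \cite[Theorem 4.6]{Wan06} then proved that the
simplest rational elements of the twisted group give the Tzitz\'eica
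transformation and its dual. These elements have three poles and are
not of the Terng--Uhlenbeck form. Wang obtained them by solving a
system of quadratic equations for their residues; that computation,
the computation of their determinants, and the details for the dual
transformation are omitted in his paper. Lin, Wang \& Wang \cite{LWW15}
treated definite affine spheres by the same method, and recorded that
the two types of simple elements differ only by a scalar factor and the
sign of the pole. Dressing factors with these symmetries also give
soliton formulas (see \cite{BCG15}).

We show that projections do suffice, if they are allowed to depend on
the spectral parameter. The resulting factorization, Lemma
\ref{lemrefl}, is to our knowledge new. It displays the reality
conditions, the inverse and the determinant of a simple element, so no
quadratic system has to be solved. It reduces the dressing to the fact
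that a projection kills its complement, used at a single point, and it
gives Tzitz\'eica's formula directly. The remaining ideas are known:
the cancellation of a pole is that of \cite{TerUhl00} and
\cite{Wan06}, the use of Liouville's theorem goes back to
\cite{ZakSha79}, and the relation between the two types is from
\cite{LWW15}. We prove each of these steps, and we do not assume
Tzitz\'eica's theorem.

Sections $2$ and $3$ fix the notation for the surfaces and the loop
groups. Section $4$ contains the whole proof of the theorem. In section
$5$ we add a short proof of the classification of simple elements,
which the theorem does not need. The last section gives an example.

\section{Affine spheres and their frames}

Let $h(x,y)$ be a smooth, real, nowhere zero solution of \eqref{eqtz}.
We write $(\ln f)_x$ for $f_x/f$, so $h$ may have either sign. For
each $\gamma\neq0$, equation \eqref{eqtz} is the compatibility
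condition of
\begin{equation}\label{eqmap}
X_{xx}=\frac{h_x}{h}X_x+\frac{\gamma}{h}X_y,\qquad X_{xy}=hX,\qquad
X_{yy}=\frac{1}{\gamma h}X_x+\frac{h_y}{h}X_y .
\end{equation}
For real $\gamma$, an $\R^3$-valued solution with $\det(X_x,X_y,X)=h$
is a proper indefinite affine sphere with affine metric $2h\,dx\,dy$.
Its \emph{dual} is $X^*:=X_x\times X_y/h$.

Put $\gamma=\lambda^3$. For scalar or vector $X$, the system
\eqref{eqmap} says that
\begin{equation}\label{eqF}
F=(X_x/\lambda,\ \lambda X_y/h,\ X)
\end{equation}
satisfies the Lax equations
\begin{equation}\label{eqlax}
F_x=F\big(\lambda S+(\ln h)_xH\big),\qquad F_y=\lambda^{-1}F\,V(h),
\end{equation}
where $H=\diag(1,-1,0)$ and
\[
S=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
V(h)=\begin{pmatrix}0&h^{-2}&0\\0&0&h\\h&0&0\end{pmatrix}.
\]
Every solution of \eqref{eqlax} has the form \eqref{eqF}.

Let $\phi$ be a scalar solution of \eqref{eqmap} with parameter
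$\gamma_1$. The \emph{Tzitz\'eica transformation} by $\phi$ is
\begin{align}
T_\phi h&:=h-2(\ln\phi)_{xy}=2\phi_x\phi_y/\phi^2-h, \label{eqTh}\\
T_\phi X&:=\frac{(\gamma-\gamma_1)hX-2\gamma(\ln\phi)_xX_y
 +2\gamma_1(\ln\phi)_yX_x}{(\gamma+\gamma_1)h}. \label{eqTX}
\end{align}

\section{The reality conditions and the loop groups}

Let $\omega=e^{4\pi\mathrm{i}/3}$, $Q=\diag(\omega,\omega^2,1)$, and let
$P$ be the permutation matrix exchanging the first two coordinates. For
a square matrix $g(\lambda)$ and a row vector $n(\lambda)$, set
\[
g^\dagger(\lambda):=P\,g(-\lambda)^tP,\qquad
n^\dagger(\lambda):=P\,n(-\lambda)^t .
\]
This is the adjoint for the Hermitian form with matrix $P$, with
$\lambda\mapsto-\lambda$ in the role of conjugation. The reality
conditions of \cite{Mik81} and \cite{Wan06} are
\begin{equation}\label{eqre}
\overline{g(\bar\lambda)}=g(\lambda),\qquad
g(\omega\lambda)=Qg(\lambda)Q^{-1},\qquad g^\dagger=g^{-1}.
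\end{equation}
We use two groups of loops satisfying \eqref{eqre}:
\begin{itemize}
\item $\Lambda_+$ consists of holomorphic maps
$\C_*:=\C\setminus\{0\}\to\SL(3,\C)$;
\item $\Lambda_-$ consists of holomorphic maps into $\GL(3,\C)$, defined
near $0$ and near $\infty$, with $g(\infty)=I$.
\end{itemize}

An \emph{affine frame} of $h$ is a $\Lambda_+$-valued solution $F$ of
\eqref{eqlax}. On a simply connected domain, the solution with $F=I$ at
a chosen point is one, since the coefficients of \eqref{eqlax} are
traceless and satisfy the infinitesimal form of \eqref{eqre}. The last
column $X(\lambda)=Fe_3$ is the associated family of affine spheres. By
\eqref{eqF}, $X^*$ is the last column of
$(F(\lambda)^t)^{-1}=PF(-\lambda)P$. Thus
\begin{equation}\label{eqdual}
X^*(\lambda)=PX(-\lambda).
\end{equation}

\section{Dressing actions of reflections}

If $g\in\Lambda_-$, $F\in\Lambda_+$ and $gF=\tilde F\tilde g$ with
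$\tilde F\in\Lambda_+$ and $\tilde g\in\Lambda_-$, the \emph{dressing
action} is $g*F:=\tilde F$. The factors are unique, because
$\Lambda_+\cap\Lambda_-=\{I\}$ by Liouville's theorem.

Fix a real $\alpha\neq0$ and put
\[
z=\frac{\lambda}{\alpha},\qquad \rho=\frac{z^3+1}{z^3-1},\qquad
\Delta=\{\,l \mid 2l_1l_2=l_3^2\ \text{ or }\ l_3=0\,\}.
\]
A real line $\ell\nsubseteq\Delta$ is spanned by a row $l=(a,b,1)$ with
$c:=2ab-1\neq0$. Let
\[
G(z)=\begin{pmatrix}ab/c&b^2z^2/c&bz/c\\a^2z&ab&az^2\\az^2&bz&1\end{pmatrix}.
\]
Wang's simple elements of \emph{rank $1$ type} and \emph{rank $2$ type}
are
\begin{equation}\label{eqgm}
g_{\alpha,\ell}=I+\frac{2}{z^3-1}\,G(z),\qquad
m_{\alpha,\ell}=I+\frac{2}{z^3-1}\,\big(I-G(-z)\big).
\end{equation}
(The second is called $h_{\alpha,\ell}$ in \cite{Wan06}.) Since
$\rho-1=2/(z^3-1)$, we have the relation of \cite[Proposition
4.2]{LWW15}:
\begin{equation}\label{eqtypes}
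m_{\alpha,\ell}(\lambda)=\rho\,g_{\alpha,\ell}(-\lambda)
=\rho\,g_{-\alpha,\ell}(\lambda).
\end{equation}

The key step is to extend $l$ to the polynomial row
\[
n=(az^2,\ bz,\ 1),\qquad\text{for which}\qquad
n^\dagger=(-bz,\ az^2,\ 1)^t,\qquad nn^\dagger=1 .
\]
So $\pi:=n^\dagger n$ is a polynomial projection of rank $1$, and
$\pi^\dagger=\pi$. Define
\[
R=I+(\rho-1)\pi,\qquad
K=\begin{pmatrix}-1/c&0&0\\-2a^2z&-c&0\\0&0&1\end{pmatrix}.
\]
The \emph{reflection} $R$ is $\rho$ on the image of $\pi$ and $1$ on its
kernel. Hence
\begin{equation}\label{eqR}
\det R=\rho,\qquad R^{-1}=I+(\rho^{-1}-1)\pi=I-\frac{2}{z^3+1}\,\pi .
\end{equation}

\begin{lem}\label{lemrefl}
We have $g_{\alpha,\ell}=KR$. Moreover $K\in\Lambda_+$, $R$ satisfies
\eqref{eqre}, and $g_{\alpha,\ell},\,m_{\alpha,\ell}\in\Lambda_-$.
\end{lem}

\begin{proof}
Since $Kn^\dagger=(bz/c,\,az^2,\,1)^t$,
\[
K\pi=\begin{pmatrix}abz^3/c&b^2z^2/c&bz/c\\a^2z^4&abz^3&az^2\\az^2&bz&1\end{pmatrix}
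=G+\frac{z^3-1}{2}\,(I-K).
\]
Therefore $KR=K+\frac{2}{z^3-1}K\pi=g_{\alpha,\ell}$.

The conditions \eqref{eqre} hold for $K$ by inspection. They hold for
$R$ because it is real, $\pi(\omega\lambda)=Q\pi(\lambda)Q^{-1}$,
$\pi^\dagger=\pi$ and $\rho(-\lambda)=\rho(\lambda)^{-1}$. The last
claim follows from these facts, \eqref{eqgm} and \eqref{eqtypes}.
\end{proof}

Below, $\tilde a,\tilde b,\tilde c,\tilde n,\tilde\pi,\tilde R,\tilde K$
denote the same objects for a second line $\tilde\ell$.

\begin{lem}\label{lemdress}
If $F\in\Lambda_+$ and $\tilde\ell:=\ell F(\alpha)\nsubseteq\Delta$,
then $g_{\alpha,\ell}\,F\,g_{\alpha,\tilde\ell}^{-1}\in\Lambda_+$.
\end{lem}

\begin{proof}
As $K,\tilde K\in\Lambda_+$, it is enough to consider
\[
E:=RF\tilde R^{-1}=F\tilde R^{-1}+(\rho-1)\,n^\dagger\,(nF\tilde R^{-1}).
\]
At $\lambda=\alpha$, the loop $\tilde R^{-1}$ is holomorphic with value
$I-\tilde\pi$, and $nF$ is a multiple of $\tilde n$. So
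$nF\tilde R^{-1}$ vanishes there, and $E$ is holomorphic at $\alpha$.
Since $\det E=1$, so is $E^{-1}$. Now \eqref{eqre} makes $E$ holomorphic
at all six points $\pm\omega^j\alpha$, which are its only possible
poles in $\C_*$.
\end{proof}

\begin{thm}[\cite{Wan06}]\label{main}
Let $F$ be an affine frame of $h$, with last column $X$. Let $\alpha$
and $\ell=\R\cdot l$ be as above.
\begin{enumerate}
\item[(i)] Put $\phi=lX(\alpha)$. On the open set where
$\ell F(\alpha)\nsubseteq\Delta$, the dressing $g_{\alpha,\ell}*F$
exists and is an affine frame of $T_\phi h$. Its last column is
\[
g_{\alpha,\ell}\,T_\phi X .
\]
\item[(ii)] Put $\psi=lX(-\alpha)=lPX^*(\alpha)$. On the open set where
$\ell F(-\alpha)\nsubseteq\Delta$, the dressing $m_{\alpha,\ell}*F$
exists and is an affine frame of $T_\psi h$. Its last column $Y$
satisfies
\[
Y=g_{-\alpha,\ell}\,T_\psi X,\qquad
Y^*=(Pg_{\alpha,\ell}P)\,T_\psi(X^*).
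\]
\item[(iii)] Suppose the domain is connected and $F=I$ at a point $p$.
Every real Tzitz\'eica transformation with $\phi(p)\neq0$ and
$T_\phi h(p)\neq0$ occurs in \textup{(i)}.
\end{enumerate}
\end{thm}

The matrices in front of $T_\phi$ and $T_\psi$ do not depend on $(x,y)$,
and the formulas are read for $\lambda^6\neq\alpha^6$. So, up to a linear
map of $\R^3$, the rank $1$ type gives the Tzitz\'eica transformation,
and the rank $2$ type gives the dual transformation, that is, the
Tzitz\'eica transformation performed on the dual surface.

\begin{proof}
(i) The function $\phi$ solves \eqref{eqmap} with $\gamma_1=\alpha^3$,
and $lF(\alpha)=(\phi_x/\alpha,\,\alpha\phi_y/h,\,\phi)$. So for
$\tilde\ell=\ell F(\alpha)$ we have
\begin{equation}\label{eqab}
\tilde a=\frac{\phi_x}{\alpha\phi},\qquad
\tilde b=\frac{\alpha\phi_y}{h\phi},\qquad \tilde c\,h=T_\phi h .
\end{equation}
Write $g=g_{\alpha,\ell}$ and $\tilde g=g_{\alpha,\tilde\ell}$. By Lemma
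\ref{lemdress}, $g*F=\tilde F:=gF\tilde g^{-1}$. Since
$\tilde Ke_3=e_3$ and $\tilde ne_3=1$, formula \eqref{eqR} gives
\begin{align*}
g^{-1}\tilde Fe_3=F\tilde R^{-1}e_3
&=X-\frac{2}{z^3+1}\,F\tilde n^\dagger\\
&=X-\frac{2}{z^3+1}\Big(X-\frac{\phi_y}{h\phi}X_x
 +z^3\frac{\phi_x}{h\phi}X_y\Big).
\end{align*}
This is \eqref{eqTX}, as $z^3=\gamma/\gamma_1$.

To see that $\tilde F$ is an affine frame, differentiate:
\begin{align*}
\tilde F^{-1}\tilde F_x-\lambda S
 &=\tilde g\big(\lambda S+(\ln h)_xH\big)\tilde g^{-1}
   -\tilde g_x\tilde g^{-1}-\lambda S,\\
\lambda\tilde F^{-1}\tilde F_y
 &=\tilde g\,V(h)\,\tilde g^{-1}-\lambda\tilde g_y\tilde g^{-1}.
\end{align*}
The left sides are holomorphic on $\C_*$. The right sides are holomorphic
at $0$, and also at $\infty$, where $\tilde g=I+O(1/\lambda)$. Hence both
expressions are independent of $\lambda$. At $\lambda=0$ we have
$\tilde g=-\diag(1/\tilde c,\,\tilde c,\,1)$, so they equal
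$(\ln(\tilde ch))_xH$ and $V(\tilde ch)$. This is \eqref{eqlax} for
$\tilde ch=T_\phi h$.

(ii) The scalar $\rho$ in \eqref{eqtypes} cancels from the two sides of
the factorization, so $m_{\alpha,\ell}*F=g_{-\alpha,\ell}*F$. Part (i)
with $-\alpha$ in place of $\alpha$ gives all but the last formula. For
that, apply \eqref{eqdual} to $Y$ and to $X$:
\[
Y^*(\lambda)=PY(-\lambda)
=P\,g_{\alpha,\ell}(\lambda)\,T_\psi\big(X(-\lambda)\big)
=P\,g_{\alpha,\ell}(\lambda)\,P\;T_\psi\big(X^*(\lambda)\big).
\]

(iii) Scale $\phi$ so that $\phi(p)=1$, which does not change $T_\phi$,
and let $\alpha$ be the real cube root of $\gamma_1$. The row
$(\phi_x/\alpha,\,\alpha\phi_y/h,\,\phi)$ solves \eqref{eqlax} at
$\lambda=\alpha$. It therefore equals $lF(\alpha)$, where $l=(a,b,1)$ is
its value at $p$, and $2ab-1=T_\phi h(p)/h(p)\neq0$.
\end{proof}

\begin{rem}\label{remdual}
Written out, the surface in (ii) is
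\[
T_\psi X=\frac{(\lambda^3+\alpha^3)hX-2\lambda^3(\ln\psi)_xX_y
-2\alpha^3(\ln\psi)_yX_x}{(\lambda^3-\alpha^3)h},
\]
which is the rank $2$ formula of \cite{Wan06}. The hypothesis is also
the same. It is stated there for the line whose transpose is the kernel
of $AF(\alpha)P$, with $A$ the residue of $m_{\alpha,\ell}$ at $\alpha$.
This line is $\ell F(-\alpha)$, because $\ker A=P\ell^t$ and
$PF(\alpha)^{-1}P=F(-\alpha)^t$.

One point needs correction. In \cite{Wan06} the scalar solution in this
formula is said to be the one from the rank $1$ case. It must be taken
at $-\alpha$, and the duality must be applied to the initial surface as
well as to its transform, as in (ii). Example \ref{egvac} shows that
this matters.
\end{rem}

\section{Classification of the simple elements}

For completeness we show that \eqref{eqgm} lists all the simplest
elements, as stated in \cite[Theorem 4.3]{Wan06}. Here $\alpha\in\C_*$
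and $\ell$ may be complex.

\begin{prop}
Let $g$ be a rational loop with $g(\infty)=I$ that satisfies the last
two conditions in \eqref{eqre}. Suppose its only poles are at most simple
ones at $\alpha,\omega\alpha,\omega^2\alpha$. Then $g$ is $I$, $\rho I$,
$g_{\alpha,\ell}$ or $m_{\alpha,\ell}$, with $\ell\nsubseteq\Delta$.
\end{prop}

\begin{proof}
Write $g=I+\frac{2}{z^3-1}M(z)$ with $\deg M\le2$. By the second
condition in \eqref{eqre}, $M_{ij}$ is a multiple of $z^k$ with
$k\equiv i-j \pmod 3$. So $M(1)$ determines $g$. The residue of
$gg^\dagger=I$ at $z=1$ gives, after transposing,
\begin{equation}\label{eqres}
\big(I-M(-1)\big)\,P\,M(1)^t=0 .
\end{equation}
Hence one of $M(1)$ and $I-M(-1)$ has rank at most $1$. The involution
$g\mapsto\rho\,g(-\lambda)$ preserves the hypotheses and exchanges these
two matrices. It also exchanges $I$ with $\rho I$, and $g_{\alpha,\ell}$
with $m_{\alpha,\ell}$. So we may assume that $M(1)=ul$ for a column $u$
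and a row $l\neq0$. If $u=0$, then $g=I$. Otherwise \eqref{eqres} says
$Pl^t=M(-1)Pl^t$, that is,
\[
l_2=u_1(2l_1l_2-l_3^2),\qquad l_1=u_2l_3^2,\qquad l_3=u_3l_3^2 .
\]
If $l_3$ were zero, then $l$ would be zero. So we can normalize
$l=(a,b,1)$, and then $u_3=1$, $u_2=a$ and $b=(2ab-1)u_1$. The last
equation excludes $2ab=1$. Thus $M(1)=G(1)$.
\end{proof}

If the first condition in \eqref{eqre} also holds, one of the three
poles is real. Taking it as $\alpha$, the residue there is real, and so
is $\ell$.

\section{A basic example}

\begin{eg}\label{egvac}
The vacuum solution $h\equiv1$ has the frame
$F=\exp(\lambda xS+\lambda^{-1}yS^2)$. Take $l=(0,0,1)$. Then $K=I$, and
$g_{\alpha,\ell}=\diag(1,1,\rho)$ is itself a reflection. Along $y=0$,
\[
\phi=1+\tfrac16\alpha^3x^3+O(x^6),\qquad \phi_y=x+O(x^4),
\]
and $\psi$ is obtained by changing the sign of $\alpha$. By \eqref{eqTh},
\[
T_\phi h=-1+\alpha^3x^3+O(x^6),\qquad T_\psi h=-1-\alpha^3x^3+O(x^6).
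\]
So the transformed $h$ can be negative. Moreover, the two types with the
same $(\alpha,\ell)$, applied to the same frame, give different metrics,
whereas dual surfaces have the same $h$ by \eqref{eqdual}. The duality
between the two types is a duality of transformations, in the sense of
Theorem \ref{main}(ii).
\end{eg}

\end{document}
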